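\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem*{citedthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\dif}{\,\mathrm d}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{\bf Magnitude, Holmes--Thompson volumes and valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We first prove that, in every $n$-dimensional positive definite normed space, the magnitude of a convex body agrees with a fixed combination of its Holmes--Thompson intrinsic volumes up to a dilation by $60n$. The factor improves to $60\sqrt n$ for centrally symmetric bodies and to $60$ for ellipsoids.
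Then we show that no translation invariant valuation can improve the orders $n$ and $\sqrt n$.
As an application, we characterize the compact ellipsoids of finite magnitude in $\ell_1$.
\end{abstract}

\section{Introduction}

Since Leinster \cite{Lei13} introduced the magnitude of a metric space, a guiding question has been whether its restriction to convex bodies is a valuation.
Leinster and Willerton \cite{LW13} conjectured that in Euclidean space it is a linear combination of intrinsic volumes, and Leinster \cite[Conjecture 3.4.10]{Lei13} made the corresponding conjecture for $\ell_1^N$.
Barcel\'o and Carbery \cite{BC18} disproved the Euclidean conjecture.
Nevertheless, intrinsic volumes appear in the asymptotics of magnitude \cite{GG21} and bound it from above \cite{Mec20,Mec23}; see also the survey \cite{LM17}.
The purpose of this paper is to settle the quantitative form of the question for positive definite normed spaces: we determine, up to absolute constants, how far magnitude can be from a valuation in dimension $n$.

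A \emph{convex body} is a nonempty compact convex subset of $\R^n$, possibly without interior points. A real function $Z$ on convex bodies (or on polytopes) is a \emph{valuation} if
\[
Z(K\cup L)+Z(K\cap L)=Z(K)+Z(L)
\]
whenever $K\cup L$ is convex.

A normed space $E=(\R^n,\|\cdot\|)$ is \emph{positive definite} if $e^{-\|x-y\|}$ is a positive definite kernel. This is the class of normed spaces in which the theory of magnitude is developed. It consists of the spaces isometric to subspaces of $L_1$ \cite[Corollary 3.5]{Mec13}. Equivalently,
\begin{equation}\label{eq:norm}
\|x\|=\int_{\R^n}|x\cdot\theta|\dif\mu(\theta)
\end{equation}
for a finite Borel measure $\mu$ with compact support.
Let $\mathcal M(K)$ be the set of finitely supported signed measures of total mass one on a compact set $K$. The \emph{magnitude} of $K$ is
\begin{equation}\label{eq:mag}
\Mag(K)=\sup_{\nu\in\mathcal M(K)}\left(\iint e^{-\|x-y\|}\dif\nu(x)\dif\nu(y)\right)^{-1}.
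\end{equation}

For a convex body $K$, set $H_0(K)=1$ and
\begin{equation}\label{eq:Hk}
H_k(K)=\frac1{2^kk!}\int\vol_k\{(x\cdot\theta_1,\dots,x\cdot\theta_k):x\in K\}\dif\mu(\theta_1)\cdots\dif\mu(\theta_k)
\end{equation}
for $k\ge1$. Up to normalization, these are the Holmes--Thompson intrinsic volumes of $K$ in $E$; see \cite{SW97,Mec23}. Their sum
\[
\HH(K)=\sum_{k=0}^nH_k(K)
\]
is a continuous and translation invariant valuation. In $\ell_1^N$ it is the value of the magnitude conjectured by Leinster. Leinster and Meckes \cite[Theorem 4.6]{LM17} proved that $\Mag\le\HH$ in $\ell_1^N$, with equality for bodies with interior points. The inequality was later extended as follows.

\begin{citedthm}[Meckes \cite{Mec23}]
For every convex body $K$ in a positive definite normed space,
\begin{equation}\label{eq:upper}
\Mag(K)\le\HH(K).
\end{equation}
\end{citedthm}

Less is known in the opposite direction. Magnitude is bounded below by a multiple of the volume \cite{Lei13,LM17}, and in Euclidean space there is a first order bound at small scales in terms of inradii of sections \cite{Mec20}. We know of no earlier converse of \eqref{eq:upper} for general positive definite norms. The following example shows that a converse must involve the dimension.

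\medskip
\noindent\textbf{Example.}
Let $\Delta=\conv\{e_1,\dots,e_N\}\subset\ell_1^N$. Then $\HH(t\Delta)\ge1+Nt/2$ for $t>0$, whereas $\Mag(t\Delta)\le e^{2t}$ for every $N$; see Lemmas \ref{lem:small} and \ref{lem:simplex}.
\medskip

In particular, the exact formula fails for some lower-dimensional bodies in $\ell_1^N$. We claim no priority for this fact, which was anticipated in \cite{Mec20}; see also \cite{Pen26} for recent work on magnitude and $\ell_1$ intrinsic volumes.

Since the terms of $\HH$ have different degrees of homogeneity, we measure the discrepancy by a dilation. Given $\lambda>0$, we ask for a valuation $Z$ such that
\begin{equation}\label{eq:approx}
Z(K/\lambda)\le\Mag(K)\le Z(K).
\end{equation}
Our first result gives the optimal order of $\lambda$.

\begin{thm}\label{thm:general}
Let $n\ge2$. In every $n$-dimensional positive definite normed space,
\[
\HH\left(\frac K{60n}\right)\le\Mag(K)\le\HH(K)
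\]
for every convex body $K$. Conversely, there is such a space in which a translation invariant valuation $Z$ can satisfy \eqref{eq:approx} for all polytopes only if $\lambda\ge n/4$.
\end{thm}

The example above exploits the asymmetry of the simplex. For symmetric bodies the answer is different.

\begin{thm}\label{thm:symmetric}
Let $n\ge2$. In every $n$-dimensional positive definite normed space,
\[
\HH\left(\frac K{60\sqrt n}\right)\le\Mag(K)\le\HH(K)
\]
for every centrally symmetric convex body $K$. Conversely, there is such a space in which a translation invariant valuation $Z$ can satisfy \eqref{eq:approx} for all centrally symmetric polytopes only if $\lambda\ge c\sqrt n$. Here $c>0$ is an absolute constant.
\end{thm}

We remark that $Z$ is not assumed to be continuous or monotone, and that it may depend on the norm in any way. The obstruction in Theorem \ref{thm:symmetric} comes from Markov's inequality for polynomials. We use it as Nisan and Szegedy \cite{NS94} did to bound the approximate degree of the OR function.

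The lower bounds for magnitude in both theorems follow from John's theorem and a dimension-free estimate for ellipsoids. In this estimate, the ellipsoid need not be related to the norm.

\begin{thm}\label{thm:ellipsoid}
For every ellipsoid $\EE$ in a positive definite normed space,
\[
\HH(\EE/60)\le\Mag(\EE)\le\HH(\EE).
\]
\end{thm}

The numerical constants have not been optimized. The optimality in Theorems \ref{thm:general} and \ref{thm:symmetric} concerns the worst norm in each dimension, and particular norms may behave better.

Section \ref{sec:pre} collects notation and known results, and Section \ref{sec:markov} contains the polynomial inequalities that we need. In Section \ref{sec:energy} we estimate energy integrals on simplices and cross-polytopes. The main results are proved in a more general form in Section \ref{sec:main}. The last section treats infinite-dimensional subsets of $\ell_1$.

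\section{Preliminaries and Notation}\label{sec:pre}

We write $|x|$ for the Euclidean norm, $B^n$ for the Euclidean unit ball, $\omega_n$ for its volume, and $o$ for the origin. The support function and the Euclidean intrinsic volumes of a convex body $K$ are $h_K$ and $V_k(K)$. Our general reference is \cite{Sch14}. The letter $C$ denotes absolute constants that may change from line to line.

The following properties are immediate from \eqref{eq:Hk}.
\begin{enumerate}
\item[(H1)] $H_k$ is translation invariant, monotone under inclusion, and homogeneous of degree $k$. It vanishes on bodies of dimension less than $k$.
\item[(H2)] $H_k(K)\le H_1(K)^k/k!$, since the volume of a convex body in $\R^k$ is at most the product of its widths in the coordinate directions.
\item[(H3)] If $T:\R^d\to\R^n$ is linear and injective, then the norm $\|Tx\|$ on $\R^d$ is generated by the image of $\mu$ under $T^t$. Moreover, $H_k(K)$ computed with this measure equals $H_k(TK)$.
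\end{enumerate}

To confirm the normalization in \eqref{eq:upper}, let $\mu=\sum_{i=1}^Na_i\delta_{\theta_i}$. The map $x\mapsto(a_i\,x\cdot\theta_i)_i$ is an isometry into $\ell_1^N$, and $2^kH_k(K)$ is the sum of the volumes of the $k$-dimensional coordinate projections of the image of $K$. Thus \eqref{eq:upper} is \cite[Theorem 4.6]{LM17} in this case. The general case follows by approximating $\mu$ weakly while $\nu$ in \eqref{eq:mag} is kept fixed.

Let $\Pi$ be the zonoid with $h_\Pi=\|\cdot\|$. By \cite[\S5.3]{Sch14},
\[
V_k(\Pi)=\frac{2^k}{k!}\int|\theta_1\wedge\dots\wedge\theta_k|\dif\mu(\theta_1)\cdots\dif\mu(\theta_k).
\]
For $K=B^n$, the integrand in \eqref{eq:Hk} is $\omega_k|\theta_1\wedge\dots\wedge\theta_k|$. Hence
\begin{equation}\label{eq:ball}
H_k(B^n)=4^{-k}\omega_kV_k(\Pi).
\end{equation}

Hadwiger's formula for the Wills functional \cite{Had75} states that
\begin{equation}\label{eq:wills}
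\int_{\R^n}e^{-\dist(x,L)^2/2}\dif x=(2\pi)^{n/2}\sum_{k=0}^n(2\pi)^{-k/2}V_k(L)
\end{equation}
for every convex body $L$, where $\dist$ is the Euclidean distance.
The Legendre transform of a convex function $u$ is $u^*(y)=\sup_x(x\cdot y-u(x))$. If $u$ is even and $0<\int e^{-u}<\infty$, then Ball's functional Santal\'o inequality \cite{Bal86} (see also \cite{AKM04}) gives
\begin{equation}\label{eq:santalo}
\int_{\R^n}e^{-u}\dif x\int_{\R^n}e^{-u^*}\dif y\le(2\pi)^n.
\end{equation}

We also need the following polynomiality theorem, which requires no continuity.

\begin{lem}[McMullen \cite{McM77}; see {\cite[\S6.3]{Sch14}}]\label{lem:mcmullen}
If $Z$ is a translation invariant real valuation on polytopes in $\R^n$ and $P,Q$ are polytopes, then $Z(sP+tQ)$ is a polynomial in the rational numbers $s,t\ge0$.
\end{lem}

The \emph{maximal energy} of a compact set $K$, studied by Alexander and Stolarsky \cite{AS74}, is
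\[
M(K)=\sup_{\nu\in\mathcal M(K)}\iint\|x-y\|\dif\nu(x)\dif\nu(y).
\]
Its connection with magnitude at small scales is known; compare \cite{RW26}. We include a proof of the form that we use.

\begin{lem}\label{lem:small}
Let $K$ be a compact subset of a positive definite normed space of any dimension. Then
\[
\Mag(K)\le e^{M(K)}\qquad\text{and}\qquad\lim_{t\to0^+}\frac{\Mag(tK)-1}{t}=M(K).
\]
\end{lem}

\begin{proof}
For the inequality we may assume $M(K)<\infty$. The quadratic form of the kernel $M(K)-\|x-y\|$ is nonnegative on $\mathcal M(K)$. By homogeneity and continuity, it is nonnegative on all finitely supported signed measures. The Schur product theorem and the exponential series show that $e^{M(K)-\|x-y\|}-1$ is also positive semidefinite. This gives the inequality.

Since $M(tK)=tM(K)$, the upper limit of the difference quotient is at most $M(K)$. For fixed $\nu\in\mathcal M(K)$,
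\[
\iint e^{-t\|x-y\|}\dif\nu\dif\nu=1-t\iint\|x-y\|\dif\nu\dif\nu+O(t^2).
\]
Hence the lower limit is at least $M(K)$.
\end{proof}

In particular, \eqref{eq:upper} shows that $M(K)\le H_1(K)<\infty$ for every convex body.

\section{Markov's inequality and related results}\label{sec:markov}

Let $m,d\ge1$ be integers. Markov's inequality states that
\[
\max_{[0,m]}|R'|\le\frac{2d^2}m\max_{[0,m]}|R|
\]
for every real polynomial $R$ of degree at most $d$. The discrete version below goes back to Ehlich and Zeller \cite{EZ64} and Rivlin and Cheney \cite{RC66}. In this section, $X$ is a real Hilbert space.

\begin{lem}\label{lem:markov}
Let $R:\R\to X$ be a polynomial of degree at most $d$ with $R(0)=0$. If $\|R(k)\|_X\le1$ for $k=1,\dots,m$, then
\[
\|R(k)\|_X\le4d^2\,\frac km,\qquad k=1,\dots,m.
\]
\end{lem}

\begin{proof}
After composing with functionals of norm one, we may assume $X=\R$. The statement is trivial if $d^2>m/2$. Otherwise, let $a=\max_{[0,m]}|R'|$. Every point of $[0,m]$ is within $1/2$ of an integer, so $|R|\le1+a/2$ there. Markov's inequality gives
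\[
a\le\frac{2d^2}m\left(1+\frac a2\right)\le\frac{2d^2}m+\frac a2.
\]
Thus $a\le4d^2/m$, and the claim follows from $R(0)=0$.
\end{proof}

To obtain the exact order $\sqrt n$, we need a weighted version.

\begin{lem}\label{lem:weighted}
Let $R:\R\to X$ be a polynomial of degree at most $d$ with $R(0)=0$. If $\|R(k)\|_X\le(k/m)^{1/4}$ for $k=1,\dots,m$, then
\[
\|R(k)\|_X\le40d^{3/2}\,\frac km,\qquad k=1,\dots,m.
\]
\end{lem}

\begin{proof}
Let $T_d$ be the Chebyshev polynomial and set
\[
J(x)=\frac{m\,(1-T_d(1-2x/m))}{2d^2x}.
\]
This is a polynomial of degree $d-1$. For $x=m\sin^2v$ with $0<v\le\pi/2$, we have
$J(x)=\sin^2(dv)/(d\sin v)^2$. Therefore
\[
0\le J(k)\le\min\left\{1,\frac m{d^2k}\right\}\le\left(\frac m{d^2k}\right)^{1/4},
\]
and $\|J(k)R(k)\|_X\le d^{-1/2}$ for $k=1,\dots,m$. Since $JR$ has degree at most $2d$, Lemma \ref{lem:markov} gives
\[
J(k)\|R(k)\|_X\le16d^{3/2}k/m.
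\]
Suppose that $d^2k\le m$ and write $k=m\sin^2v$. Then $dv\le\frac\pi2d\sin v\le\frac\pi2$, so $J(k)\ge4/\pi^2>2/5$, which proves the claim. If $d^2k>m$, then $(k/m)^{1/4}\le d^{3/2}k/m$ and the claim follows from the hypothesis.
\end{proof}

Write $\theta^{(k)}=e_1+\dots+e_k\in\R^m$ and $\theta^{(0)}=o$.

\begin{lem}[Minsky and Papert \cite{MP69}]\label{lem:sym}
If $p$ is a symmetric polynomial on $\R^m$ of degree at most $d$, then there is a polynomial $q$ on $\R$ of degree at most $d$ with $p(\theta^{(k)})=q(k)$ for $k=0,\dots,m$.
\end{lem}

\begin{proof}
On $\{0,1\}^m$, each positive power of a variable can be replaced by the variable itself. Thus $p$ agrees there with a linear combination of elementary symmetric polynomials of degrees $i\le d$. Their values at $\theta^{(k)}$ are $\binom ki$.
\end{proof}

\section{Energies of polytopes}\label{sec:energy}

In this section we construct pairs of polytopes whose Minkowski sum has much larger maximal energy than either summand.

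\begin{thm}\label{thm:pair1}
For $n\ge2$, there are an $n$-dimensional positive definite normed space and polytopes $P,Q$ in it such that
\[
M(P)=M(Q)\le2,\qquad M(P+Q)\ge n.
\]
\end{thm}

\begin{thm}\label{thm:pair2}
For $n\ge2$, there are an $n$-dimensional positive definite normed space and origin-symmetric polytopes $P,Q$ in it such that
\[
M(P)=M(Q)\le C/\sqrt n,\qquad M(P+Q)\ge2.
\]
\end{thm}

Both lower bounds use the same configuration. A \emph{star with $N$ arms of length $r$} is a set $\{o,x_1,\dots,x_N\}$ with $\|x_i\|=r$ and $\|x_i-x_j\|=2r$ for $i\ne j$. Give weight $1/2$ to each $x_i$ and weight $1-N/2$ to $o$. If $K$ contains such a star, this shows that
\begin{equation}\label{eq:star}
M(K)\ge Nr\left(1-\frac N2\right)+\frac{N(N-1)r}2=\frac{Nr}2.
\end{equation}

\subsection{Simplices}

\begin{lem}\label{lem:simplex}
Let $K\subset\ell_1$ be a compact set whose points have nonnegative coordinates with sum one. Then $M(K)\le2$.
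\end{lem}

\begin{proof}
For $x,y\in K$ we have $\|x-y\|_1=2-2\sum_i\min\{x_i,y_i\}$. The kernel
$\min\{a,b\}=\int_0^\infty1_{\{a>t\}}1_{\{b>t\}}\dif t$
is positive semidefinite on $[0,\infty)$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair1}]
Take the subspace $\{x\in\ell_1^{n+1}:\sum_ix_i=0\}$, and let
\[
P=\conv\{e_1,\dots,e_{n+1}\}-e_1,\qquad Q=-P.
\]
Lemma \ref{lem:simplex} gives the upper bound. The origin and the points $\pm(e_{2i-1}-e_{2i})$, $1\le i\le\lfloor(n+1)/2\rfloor$, form a star in $P+Q$ with at least $n$ arms of length $2$. Now apply \eqref{eq:star}.
\end{proof}

\subsection{Cross-polytopes}

Let $B_1^m=\conv\{\pm e_1,\dots,\pm e_m\}$. For $\nu\in\mathcal M(B_1^m)$ and $\theta\in\R^m$, define
\[
I_\theta(\nu)=\iint|\theta\cdot(x-y)|\dif\nu(x)\dif\nu(y),\qquad
\widehat\nu(\theta)=\int e^{i\theta\cdot x}\dif\nu(x).
\]
Since $|a|=\frac2\pi\int_0^\infty(1-\cos sa)s^{-2}\dif s$, we have
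\begin{equation}\label{eq:fourier}
I_\theta(\nu)=\frac2\pi\int_0^\infty\left(1-|\widehat\nu(s\theta)|^2\right)\frac{\dif s}{s^2}.
\end{equation}
In particular, $I_\theta$ is concave on $\mathcal M(B_1^m)$.

The next lemma is the main step. It says that a signed measure with large energy in the coordinate directions must have negative energy in some other direction.

\begin{lem}\label{lem:key}
There is an absolute constant $C_0$ with the following property. If $\nu\in\mathcal M(B_1^m)$ and $I_\theta(\nu)\ge0$ for all $\theta\in\R^m$, then
\[
\frac1m\sum_{i=1}^mI_{e_i}(\nu)\le\frac{C_0}{\sqrt m}.
\]
\end{lem}

\begin{proof}
The proof has four steps.

\medskip
\noindent\textbf{Step i.}
Average $\nu$ over all permutations and sign changes of the coordinates. By concavity, this preserves the hypothesis and does not decrease the left side of the conclusion. We may therefore assume that $\nu$ is invariant under these maps. Then $\widehat\nu$ is real, and it suffices to estimate $I_{e_1}(\nu)$.

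For $k=1,\dots,m$, put
\[
G_k(s)=1-\widehat\nu(s\theta^{(k)}),\qquad
a_k=\int_0^\infty G_k(s)\frac{\dif s}{s^2},\qquad
b_k=\int_0^\infty G_k(s)^2\frac{\dif s}{s^2}.
\]
The integrals converge absolutely, since $G_k$ is bounded and $G_k(s)=O(s^2)$. By \eqref{eq:fourier},
\begin{equation}\label{eq:ab}
0\le\frac\pi2I_{\theta^{(k)}}(\nu)=2a_k-b_k.
\end{equation}
Let $A$ be the least number in $[1,\infty)$ such that $a_k\le A\sqrt{k/m}$ for all $k$. Then
\begin{equation}\label{eq:b}
b_k\le2A\sqrt{k/m},\qquad k=1,\dots,m.
\end{equation}
We will show that $A$ is bounded by an absolute constant.

\medskip
\noindent\textbf{Step ii.}
We estimate the moments $p_j(\theta)=\int(\theta\cdot x)^j\dif\nu(x)$ for even $j\ge2$. Let $\|\theta\|_\infty\le1$, so that $|\theta\cdot x|\le1$ on $B_1^m$, and set $\phi(t)=\nu\{x:\theta\cdot x>t\}$. The identity
$|a-b|=\int(1_{\{a>t\}}-1_{\{b>t\}})^2\dif t$ gives
\[
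0\le I_\theta(\nu)=2\int_{-1}^1\phi(1-\phi)\dif t=1-2\int_{-1}^1\left(\phi-\tfrac12\right)^2\dif t.
\]
Since $j$ is even,
\[
p_j(\theta)=1+j\int_{-1}^1t^{j-1}\left(\phi(t)-\tfrac12\right)\dif t.
\]
The Cauchy--Schwarz inequality now yields $|p_j(\theta)|\le1+j\le2j$.

By Lemma \ref{lem:sym}, we have $p_j(\theta^{(k)})=q_j(k)$ for a polynomial $q_j$ of degree at most $j$ with $q_j(0)=0$. Hence Lemma \ref{lem:markov} gives
\begin{equation}\label{eq:moments}
|q_j(k)|\le8j^3\,\frac km,\qquad k=1,\dots,m.
\end{equation}
The Taylor series of $G_k$ is
\begin{equation}\label{eq:taylor}
G_k(s)=\sum_{j\ge2,\ j\text{ even}}(-1)^{j/2+1}q_j(k)\frac{s^j}{j!}.
\end{equation}
In particular, $|G_k(s)|\le Cs^2k/m$ for $0\le s\le1$, and so
\begin{equation}\label{eq:first}
\int_0^1|G_k(s)|\frac{\dif s}{s^2}\le C\,\frac km.
\end{equation}

\medskip
\noindent\textbf{Step iii.}
\emph{Assertion. For every integer $\tau\ge1$ and $k=1,\dots,m$,}
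\begin{equation}\label{eq:dyadic}
\int_\tau^{2\tau}|G_k(s)|\frac{\dif s}{s^2}\le C\sqrt A\,\tau\,\frac km.
\end{equation}

Indeed, let $X=L^2([\tau,2\tau],s^{-2}\dif s)$, and note that $\|1\|_X\le\tau^{-1/2}\le1$. Let $R(k)\in X$ be the sum of the terms in \eqref{eq:taylor} with $j\le12\tau$. Then $R$ is a polynomial in $k$ with values in $X$, of degree at most $12\tau$, and $R(0)=0$.

For $j>12\tau$ and $0\le s\le2\tau$, we have $s^j/j!\le(2e\tau/j)^j\le2^{-j}$. Thus \eqref{eq:moments} implies
\begin{equation}\label{eq:tail}
\|G_k-R(k)\|_X\le\frac km\sum_{j\ge1}8j^32^{-j}\le C\,\frac km.
\end{equation}
Together with \eqref{eq:b} and $A\ge1$, this gives
\[
\|R(k)\|_X\le\sqrt{b_k}+C\,\frac km\le C\sqrt A\left(\frac km\right)^{1/4},\qquad k=1,\dots,m.
\]
We apply Lemma \ref{lem:weighted} to $R/(C\sqrt A)$ and then use \eqref{eq:tail} again. We obtain
\[
\|G_k\|_X\le C\sqrt A\,\tau^{3/2}\,\frac km.
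\]
The left side of \eqref{eq:dyadic} is at most $\|1\|_X\|G_k\|_X$, which proves the assertion.

\medskip
\noindent\textbf{Step iv.}
Fix $k$, and choose $S\in\{1,2,4,\dots\}$ with $\sqrt{m/k}\le S<2\sqrt{m/k}$. Adding \eqref{eq:first} and \eqref{eq:dyadic} for the powers of two $\tau<S$, we get
\[
\int_0^S|G_k(s)|\frac{\dif s}{s^2}\le C\sqrt A\,S\,\frac km\le C\sqrt A\sqrt{k/m}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:b},
\[
\int_S^\infty|G_k(s)|\frac{\dif s}{s^2}\le\sqrt{b_k/S}\le\sqrt{2A}\sqrt{k/m}.
\]
Consequently $a_k\le C\sqrt A\sqrt{k/m}$ for all $k$. The minimality of $A$ gives $A\le\max\{1,C\sqrt A\}$, so $A$ is bounded by an absolute constant. Finally, \eqref{eq:ab} shows that
\[
I_{e_1}(\nu)\le\frac4\pi a_1\le\frac{4A}{\pi\sqrt m}.\qedhere
\]
\end{proof}

A separation argument turns this lemma into a norm.

\begin{lem}\label{lem:norm}
There is a finite Borel measure $\rho$ on the unit sphere $S^{m-1}$ such that $M(B_1^m)\le C_0/\sqrt m$ for the norm
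\[
\frac1m\|x\|_1+\int_{S^{m-1}}|x\cdot\theta|\dif\rho(\theta).
\]
\end{lem}

\begin{proof}
Put $D(\nu)=\frac1m\sum_iI_{e_i}(\nu)-C_0/\sqrt m$. Let $\mathcal C$ be the set of pairs $(f,a)\in C(S^{m-1})\times\R$ for which some $\nu\in\mathcal M(B_1^m)$ satisfies
\[
a\le D(\nu),\qquad f(\theta)\le I_\theta(\nu)\quad\text{for all }\theta\in S^{m-1}.
\]
This set is convex because the functions $I_\theta$ are concave. By Lemma \ref{lem:key}, it does not meet the open convex cone $\{f>0,\ a>0\}$. The Hahn--Banach and Riesz theorems give a finite measure $\rho_0\ge0$ and a number $\alpha\ge0$, not both zero, such that
\[
\alpha D(\nu)+\int I_\theta(\nu)\dif\rho_0(\theta)\le0\qquad\text{for all }\nu\in\mathcal M(B_1^m).
\]
The uniform probability measure on $\{o,e_1,\dots,e_m\}$ has $I_\theta>0$ for every $\theta\ne o$. Therefore $\alpha\ne0$, and $\rho=\rho_0/\alpha$ has the required property.
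\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pair2}]
Let $m=\lfloor n/2\rfloor$ and take $\rho$ from Lemma \ref{lem:norm}. On $\R^m\times\R^m$, define
\[
\|(x,y)\|=\frac{\|x\|_1+\|y\|_1}m+\int_{S^{m-1}}|(x+y)\cdot\theta|\dif\rho(\theta).
\]
This norm has the form \eqref{eq:norm}. If $n$ is odd, we take the $\ell_1$ sum with a line.

Let $P=B_1^m\times\{o\}$ and $Q=\{o\}\times B_1^m$. By Lemma \ref{lem:norm}, $M(P)=M(Q)\le C_0/\sqrt m$. On the subspace $x+y=o$, the integral term vanishes. Hence the origin and the points $\pm(e_i,-e_i)$ form a star in $P+Q$ with $2m$ arms of length $2/m$. By \eqref{eq:star}, $M(P+Q)\ge2$.
\end{proof}

\section{Main results and generalizations}\label{sec:main}

\subsection{Lower bounds for magnitude}

We first prove a version of Theorem \ref{thm:ellipsoid} for each individual Holmes--Thompson intrinsic volume.

\begin{thm}\label{thm:terms}
For every ellipsoid $\EE$ in a positive definite normed space and every $k\ge1$,
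\begin{equation}\label{eq:term}
\Mag(\EE)\ge\frac12\left(\frac2{\pi e}\right)^kH_k(\EE).
\end{equation}
Moreover,
\begin{equation}\label{eq:linear}
\Mag(\EE)\ge1+\frac{H_1(\EE)}{3(2+H_1(\EE))}.
\end{equation}
\end{thm}

We prepare the proof with two lemmas. By Bochner's theorem, there is a random vector $\xi$ in $\R^n$ with $\Ex e^{ix\cdot\xi}=e^{-\|x\|}$. For every finite signed measure $\nu$,
\begin{equation}\label{eq:bochner}
\iint e^{-\|x-y\|}\dif\nu(x)\dif\nu(y)=\Ex|\widehat\nu(\xi)|^2.
\end{equation}

The first lemma bounds the Laplace transform of $|\xi|^2$ by means of the Legendre transform. It is a direct consequence of \eqref{eq:wills} and \eqref{eq:santalo}. For the treatment of the Wills functional by functional inequalities, see \cite{AHY21}; for related estimates of Gaussian small ball probabilities, see \cite{Mou26}.

\begin{lem}\label{lem:laplace}
For $s>0$,
\[
\Ex e^{-s^2|\xi|^2/2}\le\left(\sum_{k=0}^n(2\pi)^{-k/2}s^kV_k(\Pi)\right)^{-1}.
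\]
\end{lem}

\begin{proof}
The even convex function $u(x)=\dist(x,s\Pi)^2/2$ has Legendre transform $u^*(y)=s\|y\|+|y|^2/2$. If $g$ is a standard Gaussian vector independent of $\xi$, then
\[
(2\pi)^{-n/2}\int_{\R^n}e^{-u^*}\dif y=\Ex e^{-s\|g\|}=\Ex e^{is\,g\cdot\xi}=\Ex e^{-s^2|\xi|^2/2}.
\]
Now use \eqref{eq:santalo} and \eqref{eq:wills} with $L=s\Pi$.
\end{proof}

The second lemma supplies test measures. For $k=1$, they are closely related to the measures that Hinrichs, Nickolas and Wolf \cite{HNW11} used to compute the maximal energy of a ball, and that Carando, Galicer and Pinasco \cite{CGP15} applied to ellipsoids.

\begin{lem}\label{lem:wave}
For every integer $k\ge1$, the magnitude of $B^n$ with respect to $\|\cdot\|$ satisfies
\[
\frac1{\Mag(B^n)}\le\Ex\left(\frac{\sin(|\xi|/k)}{|\xi|/k}\right)^{2k}.
\]
\end{lem}

\begin{proof}
For $\zeta\in\mathbb C^n$, let $z^2=\sum_j\zeta_j^2$ and $F(\zeta)=(\sin(z/k)/(z/k))^k$. This function is entire in $\zeta$, since it is even in $z$. We have
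\[
(\operatorname{Im}z)^2=\frac{|z^2|-\operatorname{Re}z^2}2\le|\operatorname{Im}\zeta|^2,
\]
and therefore $|F(\zeta)|\le e^{|\operatorname{Im}\zeta|}$. By the Paley--Wiener--Schwartz theorem, $F$ is the Fourier transform of a distribution supported in $B^n$. The distribution is real because $F$ is real and even on $\R^n$.

Let $\psi$ be a smooth probability density supported in $B^n$ and let $0<\varepsilon<1$. Then $F((1-\varepsilon)\zeta)\widehat\psi(\varepsilon\zeta)$ is the Fourier transform of a smooth real function supported in $B^n$ with integral one. Approximating this function by finitely supported measures and using \eqref{eq:bochner}, we get
\[
\frac1{\Mag(B^n)}\le\Ex F((1-\varepsilon)\xi)^2.
\]
Let $\varepsilon\to0$ and apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:terms}]
The statement is trivial for a point. By (H1) and (H3), we may pass to the affine hull of $\EE$ and choose coordinates in which $\EE=B^n$. We may also assume $k\le n$. Write $H_k=H_k(B^n)$.

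\medskip
\noindent\textbf{Step i.}
For $r>0$, Lemma \ref{lem:laplace} with $s=\sqrt k/r$ gives
\[
\mathbb P(|\xi|\le r)\le e^{k/2}\,\Ex e^{-s^2|\xi|^2/2}\le\beta r^k,
\qquad\text{where }\beta=\frac{(2\pi e/k)^{k/2}}{V_k(\Pi)}.
\]
By Lemma \ref{lem:wave},
\[
\frac1{\Mag(B^n)}\le\Ex\min\left\{1,\left(\frac k{|\xi|}\right)^{2k}\right\}
=2k\int_k^\infty\frac{k^{2k}}{r^{2k+1}}\,\mathbb P(|\xi|\le r)\dif r\le2\beta k^k.
\]
Since $\omega_k\le(2\pi e/k)^{k/2}$, equation \eqref{eq:ball} shows that $\beta k^k\le(\pi e/2)^k/H_k$. This proves \eqref{eq:term}.

\medskip
\noindent\textbf{Step ii.}
For all real $r$,
\[
\left(\frac{\sin r}r\right)^2\le\frac1{1+r^2/3}=\int_0^\infty e^{-t}e^{-tr^2/3}\dif t.
\]
Indeed, for $r^2\ge3/2$ this follows from $\sin^2r\le1$. For $r^2\le3/2$, the product formula for the sine gives $(\sin r/r)^2\le e^{-r^2/3}$.

We apply Lemma \ref{lem:wave} with $k=1$ and Lemma \ref{lem:laplace} with $s=\sqrt{2t/3}$. Since $V_1(\Pi)=2H_1$, we obtain
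\[
\frac1{\Mag(B^n)}\le\int_0^\infty\frac{e^{-t}\dif t}{1+2H_1\sqrt{t/(3\pi)}}
\le1-e^{-1}+\frac{e^{-1}}{1+H_1/2}
\le1-\frac{H_1}{3(2+H_1)},
\]
where the integral was split at $t=1$. This implies \eqref{eq:linear}.
\end{proof}

For a convex body $K$, let $d(K)$ be the least $d\ge1$ for which there is an ellipsoid $\EE\subset K$ such that a translate of $d\EE$ contains $K$. The following theorem contains Theorem \ref{thm:ellipsoid}.

\begin{thm}\label{thm:distance}
For every convex body $K$ in a positive definite normed space,
\[
\HH\left(\frac K{60\,d(K)}\right)\le\Mag(K)\le\HH(K).
\]
\end{thm}

\begin{proof}
The upper bound is \eqref{eq:upper}. Both $\Mag$ and $\HH$ are monotone and translation invariant, so it suffices to prove $\HH(\EE/60)\le\Mag(\EE)$ for ellipsoids. Write $H_1=H_1(\EE)$.

If $H_1\le4$, then (H2) and \eqref{eq:linear} give
\[
\HH(\EE/60)\le e^{H_1/60}\le1+\frac{H_1}{18}\le\Mag(\EE).
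\]
If $H_1\ge4$, then $\Mag(\EE)\ge11/9$ by \eqref{eq:linear}. Since $\pi e/2<5$, inequality \eqref{eq:term} gives
\[
\HH(\EE/60)\le1+2\Mag(\EE)\sum_{k\ge1}12^{-k}=1+\frac2{11}\Mag(\EE)\le\Mag(\EE).\qedhere
\]
\end{proof}

\subsection{Approximation by arbitrary valuations}

\begin{lem}\label{lem:valuation}
Let $Z$ be a translation invariant valuation on the polytopes of a positive definite normed space, and let $P,Q$ be polytopes. If \eqref{eq:approx} holds for all nonnegative multiples of $P$, $Q$ and $P+Q$, then
\[
M(P+Q)\le\lambda\,(M(P)+M(Q)).
\]
\end{lem}

\begin{proof}
Applying \eqref{eq:approx} to $\{o\}$ gives $Z(\{o\})=1$. By Lemma \ref{lem:mcmullen}, there are $a,b\in\R$ such that
\[
Z(sP+tQ)=1+as+bt+O(s^2+t^2)
\]
for small rational $s,t\ge0$. By \eqref{eq:approx},
\[
Z(tP)\le\Mag(\lambda tP),\qquad Z(tQ)\le\Mag(\lambda tQ),\qquad\Mag(t(P+Q))\le Z(tP+tQ).
\]
Let $t\to0^+$ through rational numbers. Lemma \ref{lem:small} yields $a\le\lambda M(P)$, $b\le\lambda M(Q)$ and $M(P+Q)\le a+b$.
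\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:symmetric}]
By John's theorem, applied in the affine hull of $K$, we have $d(K)\le n$ in general and $d(K)\le\sqrt n$ if $K$ is centrally symmetric. Hence the two-sided estimates follow from Theorem \ref{thm:distance}.

For the converse statements, apply Lemma \ref{lem:valuation}. The polytopes of Theorem \ref{thm:pair1} give $n\le4\lambda$. The polytopes of Theorem \ref{thm:pair2}, whose sum is again origin-symmetric, give $2\le2C\lambda/\sqrt n$.
\end{proof}

\section{Convex sets of finite magnitude in $\ell_1$}

For a nonempty compact convex set $K\subset\ell_1$, put
\[
w(K)=\sum_{i=1}^\infty\Big(\max_{x\in K}x_i-\min_{x\in K}x_i\Big).
\]
If $K$ is finite-dimensional, then $w(K)=2H_1(K)$. Applying \eqref{eq:upper} and (H2) to the polytopes contained in $K$ gives the estimate
\begin{equation}\label{eq:width}
\Mag(K)\le e^{w(K)/2}
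\end{equation}
of Leinster and Meckes \cite{LM23}. They also showed that $w(K)<\infty$ is necessary for finite magnitude when $K$ is the closed convex hull of a null sequence $a_ie_i$ with $a_i>0$. The same is true for ellipsoids in any position.

\begin{thm}
Let $\EE$ be the image of the closed unit ball of $\ell_2$ under a compact operator $T:\ell_2\to\ell_1$. Then $\Mag(\EE)<\infty$ if and only if $w(\EE)<\infty$.
\end{thm}

\begin{proof}
One direction is \eqref{eq:width}. For the other, let $\EE_j=T(B^j)$, where $B^j$ lies in the span of the first $j$ basis vectors. By monotone convergence, $w(\EE_j)\to w(\EE)$. Inequality \eqref{eq:term} with $k=1$ gives
\[
\Mag(\EE)\ge\Mag(\EE_j)\ge\frac{w(\EE_j)}{2\pi e}.\qedhere
\]
\end{proof}

For general convex sets the condition is not necessary, and finiteness of magnitude is not even preserved by Minkowski addition.

\begin{thm}
There is a compact convex set $K\subset\ell_1$ such that $\Mag(tK)\le e^{2t}$ for all $t>0$, while $w(K)=\infty$ and $\Mag(K-K)=\infty$.
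\end{thm}

\begin{proof}
Split the coordinates into blocks of sizes $4^j$, $j\ge1$, and let $\Delta_j$ be the convex hull of the basis vectors of the $j$th block. The set $K=\prod_{j\ge1}2^{-j}\Delta_j$ is compact and convex, and $w(K)=\sum_j2^j=\infty$. Its points have nonnegative coordinates with sum one. Hence Lemmas \ref{lem:small} and \ref{lem:simplex} give $\Mag(tK)\le e^{2t}$.

As in the proof of Theorem \ref{thm:pair1}, $K-K$ contains a star with $N=4^j$ arms of length $r=2^{1-j}$. Put $q=e^{-r}$. Give weight $1/(1+q)$ to each outer point and weight $1-Nq/(1+q)$ to the center. The resulting measure $\nu$ satisfies $\int e^{-\|x-y\|_1}\dif\nu(y)=1$ at every point $x$ of the star. After normalizing $\nu$, we see from \eqref{eq:mag} that $\Mag(K-K)$ is at least its total mass, which is
\[
1+N\,\frac{1-q}{1+q}=1+4^j\tanh(2^{-j}).
\]
This tends to infinity with $j$.
\end{proof}

\end{document}
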